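\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[A short proof for mixed Birkhoff spectra]{A short proof of the conditional variational formulas for mixed Birkhoff spectra of non-uniformly expanding Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C45, 37D25, 37E05, 28A80}
\thanks{{\it Keywords}: dimension theory; mixed multifractal spectra; neutral periodic points; countable Markov partitions}

\begin{abstract}
Jaerisch and Takahasi expressed the mixed Birkhoff spectra of a non-uniformly expanding one-dimensional Markov map with countably many branches through the dimensions of invariant measures. We give a short and elementary proof of their theorem. A single gluing lemma for finite sets of words serves for both the upper and the lower bound. The proof needs no thermodynamic formalism, no approximation by ergodic measures, and no analysis of the map near its neutral points.
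\end{abstract}

\maketitle

\section{Introduction}

The digits of a typical real number are equidistributed, so the numbers whose digits follow some other distribution form a Lebesgue null set. Besicovitch \cite{Bes35} and Eggleston \cite{Egg49} found the Hausdorff dimension of this set: it is the entropy of the distribution divided by the logarithm of the base.

A digit frequency is a Birkhoff average, and the logarithm of the base is a Lyapunov exponent. This suggests a general rule. If the Birkhoff averages of countably many observables are prescribed, then the dimension of the resulting level set should be the supremum of entropy over Lyapunov exponent, taken over the invariant measures with approximately those averages. As a function of the prescribed values, this dimension is called the {\it mixed Birkhoff spectrum}.

For uniformly expanding systems, formulas of this type are due to Fan and Feng \cite{FanFen00}, Feng, Lau and Wu \cite{FLW02} and Olsen \cite{Ols03} when there are finitely many branches, and to Fan, Jordan, Liao and Rams \cite{FJLR15} when there are infinitely many full branches. For finitely many branches with neutral fixed points, see Gelfert and Rams \cite{GelRam09} on Lyapunov exponents and Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP10} on a continuous observable. Jaerisch and Takahasi \cite{JT21} allowed countably many branches, countably many unbounded observables and neutral periodic points at the same time. Arima has since studied such maps by thermodynamic methods \cite{Ari25}, and has treated smooth interval maps with critical points \cite{Ari26}.

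The purpose of this paper is to prove the main theorem of \cite{JT21} by a short argument that starts from the definitions.

\subsection{Statement of the main result}
Let $M$ be $[0,1]$ or $\mathbb S^1$. Proper arcs of $\mathbb S^1$ are also called intervals, and $|\cdot|$ denotes the length of an interval or of a word. A {\it Markov map} $f\colon\varDelta\to M$ over a countable alphabet $S$ satisfies the following conditions.
\begin{itemize}
\item[(M0)] $\varDelta$ is the union of non-degenerate intervals $\varDelta_a\subset M$, $a\in S$, whose interiors are pairwise disjoint.
\item[(M1)] Each $f|_{\varDelta_a}$ has bounded derivative and maps $\varDelta_a$ $C^1$-diffeomorphically onto $f\varDelta_a$.
\item[(M2)] $f\varDelta_a$ contains $\varDelta_b$ whenever their intersection has an interior point.
\end{itemize}
It is {\it non-uniformly expanding} if $|f'|\geq1$, with equality at no more than finitely many points. At a point shared by two branches, $f'$ is a fixed choice of one-sided derivative.

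A word $\omega=\omega_0\cdots\omega_{n-1}$ over $S$ is {\it admissible} if $f\varDelta_{\omega_{j-1}}\supset\varDelta_{\omega_j}$ for $0<j<n$. Write $E^n$ for the set of admissible words of length $n$, and $E^*=\bigcup_{n\geq1}E^n$. Each $\omega\in E^n$ defines an {\it $n$-cylinder} $\varDelta_\omega=\bigcap_{j=0}^{n-1}f^{-j}\varDelta_{\omega_j}$. The map $f$ is {\it finitely irreducible} if there is a finite set $\Lambda\subset E^*$ such that any $\omega,\eta\in E^*$ can be joined to a word $\omega\lambda\eta\in E^*$ with $\lambda\in\Lambda$. It has {\it uniform decay of cylinders} if $\sup_{\omega\in E^n}|\varDelta_\omega|\to0$. The dynamics takes place on the forward invariant set
$$J=\bigcap_{n\geq1}\bigcup_{\omega\in E^n}\varDelta_\omega,$$
which is assumed to be non-empty. A {\it neutral periodic point} is a point $x\in J$ with $f^nx=x$ and $|(f^n)'x|=1$ for some $n\geq1$.

For a function $\phi$ on $\varDelta$ put $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$ and
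$$D_n(\phi)=\sup_{\omega\in E^n}\ \sup_{x,y\in\varDelta_\omega}|S_n\phi(x)-S_n\phi(y)|.$$
The class $\mathcal F$ consists of the Borel functions $\phi\colon\varDelta\to\mathbb R$ with $D_1(\phi)<\infty$ and $D_n(\phi)=o(n)$. {\it Mild distortion} means that $\log|f'|\in\mathcal F$. Given sequences $\bphi=(\phi_i)_{i\geq1}$ in $\mathcal F$ and $\balpha=(\alpha_i)_{i\geq1}$ in $\mathbb R$, let $\bphi_k$ and $\balpha_k$ be the vectors of their first $k$ entries, and let $\|\cdot\|$ be the maximum norm. The level sets are
$$B_k(\bphi,\balpha)=\Big\{x\in J\colon\lim_{n\to\infty}\frac1nS_n\bphi_k(x)=\balpha_k\Big\},\qquad B(\bphi,\balpha)=\bigcap_{k\geq1}B_k(\bphi,\balpha),$$
and the spectrum is $b_{\bphi}(\balpha)=\dim_HB(\bphi,\balpha)$. For $\alpha\geq0$, let $L(\alpha)$ be the set of $x\in J$ with $\frac1n\log|(f^n)'x|\to\alpha$.

Let $\cM(f)$ be the set of $f$-invariant Borel probability measures $\mu$ on $J$ whose Lyapunov exponent $\chi(\mu)=\int\log|f'|d\mu$ is finite. Write $h(\mu)$ for the entropy. Put $\dim(\mu)=h(\mu)/\chi(\mu)$ if $\chi(\mu)>0$, and $\dim(\mu)=0$ otherwise. With $F_s(\mu)=h(\mu)-s\chi(\mu)$, define
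$$\delta_0=\sup_{\mu\in\cM(f)}\dim(\mu),\qquad\beta_\infty=\inf\Big\{s\in\mathbb R\colon\sup_{\mu\in\cM(f)}F_s(\mu)<\infty\Big\}.$$
The map $f$ is {\it saturated} if $\dim_HJ=\delta_0$. Finally, set
\begin{align*}
\cM_k(\epsilon)&=\Big\{\mu\in\cM(f)\colon\phi_1,\ldots,\phi_k\in L^1(\mu),\ \Big\|\int\bphi_kd\mu-\balpha_k\Big\|<\epsilon\Big\},\\
d_k(\epsilon)&=\sup\{\dim(\mu)\colon\mu\in\cM_k(\epsilon)\}.
\end{align*}

\begin{maintheorem}[Jaerisch and Takahasi \cite{JT21}]
Suppose that the non-uniformly expanding Markov map $f$ is finitely irreducible, with mild distortion and uniform decay of cylinders. For all $\bphi\in\mathcal F^{\mathbb N}$ and $\balpha\in\mathbb R^{\mathbb N}$ the following statements are true.
\smallskip

\noindent{\rm (a)} $B(\bphi,\balpha)$ is non-empty if and only if $\cM_k(\epsilon)$ is non-empty for all $k\geq1$ and $\epsilon>0$.
\smallskip

\noindent{\rm (b)} Let $f$ be saturated. If $B(\bphi,\balpha)\neq\emptyset$, then
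$$b_{\bphi}(\balpha)=\lim_{k\to\infty}\dim_HB_k(\bphi,\balpha)=\lim_{k\to\infty}\lim_{\epsilon\to0}d_k(\epsilon),$$
and if in addition every $\phi_i$ is bounded, then
$$b_{\bphi}(\balpha)=\lim_{k\to\infty}\lim_{\epsilon\to0}\max\{d_k(\epsilon),\beta_\infty\}.$$
If $f$ has a neutral periodic point, then
$$\delta_0=\dim_HL(0)=\lim_{\alpha\to0}\dim_HL(\alpha).$$
\end{maintheorem}

\begin{remark}
We have spelled out two conventions that \cite{JT21} uses tacitly. The theorem is false without them.

First, \cite{JT21} writes $J=\bigcap_{n\geq0}f^{-n}\varDelta$ and takes all points of this set to be coded by admissible sequences. Our $J$ is the set of points that are so coded. The two sets differ by at most countably many preimages of endpoints, so no Hausdorff dimension of a level set is affected, and they coincide for fully branched maps. An uncoded point can, however, violate (a). Let $fx=3x$ on $\varDelta_1=[0,\frac13]$ and $fx=2-3x$ on $\varDelta_2=[\frac12,\frac23]$. The word $22$ is not admissible, so the indicator function $\phi$ of the fixed point $\frac12$ has $D_n(\phi)\leq1$. Its Birkhoff averages converge to $0$ or $1$ only, while the uniform measure on $\{0,\frac12\}$ is invariant and gives $\phi$ the integral $\frac12$.

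Second, a neutral periodic point has multiplier of modulus one, as the proof in \cite{JT21} requires. If $|f'|=1$ held at only one point of a longer periodic orbit, then $L(0)$ could be empty.
\end{remark}

\subsection{Method of proof and outline of the paper}
For the upper bound, \cite{JT21} passes to a subset of $J$ with weak expansion, applies the variational principle for pressure to induced shifts over finite and infinite alphabets, and separates bounded from unbounded observables. For the lower bound, it replaces a measure by an ergodic one using \cite{Tak20}, extracts typical cylinders, and runs a Moran construction governed by several sequences of parameters.

Here both bounds pass through {\it horseshoes}, which are finite sets of words of equal length that can be concatenated freely. Three devices keep the argument short.
\begin{itemize}
\item Words are weighted by their contraction to the power $s$, rather than counted. Their derivatives need not be comparable. We estimate the affine quantity $F_s$, and never the ratio $h/\chi$.
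\item The weak law of large numbers for independent blocks turns any measure in $\cM_k(\epsilon)$, ergodic or not, directly into a horseshoe whose words all have the right averages. So probability is used only before the Cantor set is built, and every point of that set lies in the level set.
\item All words in our horseshoes begin with one fixed word, whose cylinder lies well inside an element of the partition. This removes the difficulties at endpoints and reduces the mass distribution estimate to one line.
\end{itemize}

Several ingredients come from earlier work. Bernoulli measures on $n$-blocks are used in \cite{JJOP10} and \cite[Section 3.1]{FJLR15}. Concatenating blocks of increasing accuracy is the standard route to lower bounds \cite{FanFen00,FLW02,GelRam09,FJLR15}. Our use of the law of large numbers is Shannon's argument with typical sequences \cite{Sha48}. Approximation of measures by horseshoes goes back to Katok \cite{Kat80}, and horseshoes over a common base interval appear in \cite{Ari26}. The mixing with a measure $\mu^*$ of large dimension in Proposition \ref{up} is the key idea of the upper bound in \cite{JT21}, and the treatment of $\beta_\infty$ shortens a perturbation argument from \cite{FJLR15}. No result of these papers is assumed.

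Section \ref{prelim} shows how to pass between words, horseshoes and measures. Section \ref{proofs} contains the two dimension bounds and the proof of the Main Theorem.

\section{Preliminaries on non-uniformly expanding Markov maps}\label{prelim}

From now on $f$, $\bphi$ and $\balpha$ are as in the Main Theorem. Saturation is not used before Section \ref{end}. Section \ref{cyl} collects elementary estimates on cylinders, Section \ref{horse} introduces horseshoes, and Section \ref{approx} relates them to invariant measures.

We use the following textbook facts about entropy \cite{PrzUrb10,Wal82}. It is affine in the measure, does not increase under factor maps, and is multiplied by $n$ on passing to the $n$-th iterate. It is at most the Shannon entropy of any countable generating partition. For the Bernoulli shift with probability vector $p$ it equals $H(p)=-\sum p\log p$.

\subsection{Cylinders and block distributions}\label{cyl}
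By (M0)--(M2), the $n$-cylinders are non-degenerate intervals with disjoint interiors, $f^n$ is injective on each of them, and $f^{|\omega|}$ maps $\varDelta_{\omega\eta}$ diffeomorphically onto $\varDelta_\eta$ whenever $\omega\eta\in E^*$. Put
$$\psi=\log|f'|\geq0,\qquad\bg_k=\bphi_k-\balpha_k,\qquad V_n=\max\{D_n(\psi),D_n(\phi_1),\ldots,D_n(\phi_k)\}.$$
We suppress $k$ in $V_n$. For fixed $k$ we have $V_n=o(n)$. For each $\omega\in E^n$ choose a point $x_\omega\in\varDelta_\omega$, and define
$$\ell(\omega)=\sup_{\varDelta_\omega}S_n\psi,\qquad\rho_k(\omega)=\sup_{\varDelta_\omega}\|S_n\bg_k\|,\qquad\bgamma_k(\omega)=S_n\bg_k(x_\omega).$$
Functions in $\mathcal F$ are bounded on each $\varDelta_a$, so $\ell$ and $\rho_k$ are finite. Both are subadditive under concatenation of words. On $\varDelta_\omega$ we have $\|S_n\bg_k-\bgamma_k(\omega)\|\leq V_n$. Since $f^n\varDelta_\omega$ contains $\varDelta_\lambda$ for some $\lambda\in\Lambda$, the mean value theorem gives
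\begin{equation}\label{length}
\kappa e^{-\ell(\omega)}\leq|\varDelta_\omega|\leq|M|e^{D_n(\psi)-\ell(\omega)},\qquad\text{where }\kappa=\min_{\lambda\in\Lambda}|\varDelta_\lambda|>0.
\end{equation}

For each $n$ fix a Borel partition $\mathcal P_n=\{P_\omega\}_{\omega\in E^n}$ of $J$ with $P_\omega\subset\varDelta_\omega$. The {\it $n$-block distribution} of $\mu\in\cM(f)$ is the probability vector $p(\omega)=\mu(P_\omega)$ on $E^n$.

\begin{lemma}\label{block}
The $n$-block distribution $p$ of any $\mu\in\cM(f)$ satisfies
$$\sum_\omega p(\omega)\ell(\omega)\leq n\chi(\mu)+D_n(\psi)\quad\text{and}\quad nh(\mu)\leq H(p)<\infty.$$
Moreover $h(\mu)\leq\chi(\mu)$. Hence, for $s\geq0$,
\begin{equation}\label{equiv}
\dim(\mu)>s\iff F_s(\mu)>0.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows by integrating $\ell(\omega)\leq S_n\psi+D_n(\psi)$ over each $P_\omega$.

Discard the countably many points whose orbits meet an endpoint of some $\varDelta_a$. Each element of $\bigvee_{j<m}f^{-jn}\mathcal P_n$ then lies in an $mn$-cylinder. By uniform decay of cylinders, $\mathcal P_n$ is a generator for $f^n$ with respect to every non-atomic invariant measure. Split $\mu=t\mu'+(1-t)\mu''$ into its non-atomic and atomic parts. Both are invariant, and $\mu''$ is carried by periodic orbits and has zero entropy. By concavity of the Shannon entropy,
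$$nh(\mu)=tnh(\mu')\leq tH_{\mu'}(\mathcal P_n)\leq H_\mu(\mathcal P_n)=H(p).$$

Jensen's inequality and \eqref{length} give
$$H(p)\leq\sum_\omega p(\omega)\ell(\omega)+\log\sum_\omega e^{-\ell(\omega)}\leq n\chi(\mu)+D_n(\psi)+\log(|M|/\kappa).$$
Dividing by $n$ and letting $n\to\infty$ yields $h(\mu)\leq\chi(\mu)$. In particular $F_s(\mu)>0$ forces $\chi(\mu)>0$, and \eqref{equiv} follows.
\end{proof}

\subsection{Horseshoes}\label{horse}
Call $b$ a successor of $a$ if $ab\in E^2$. If each symbol has only one successor, then the symbols form one finite cycle and $J$ is a single periodic orbit. In this case the Main Theorem is immediate: there is one invariant measure, all Birkhoff averages converge to its integrals, all dimensions vanish, and $\beta_\infty=-\infty$.

We therefore assume that some symbol $a$ has two successors. By irreducibility there are three admissible words of equal length that begin with $a$. Let $u$ be the one whose cylinder lies between the other two. Then $\varDelta_a\setminus\varDelta_u$ consists of two intervals, each of length at least some $c>0$. We keep $u$ and $c$ fixed.

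A {\it loop} is a word $w$ that begins with $u$ and satisfies $wu\in E^*$. Any concatenation of loops is a loop. A {\it horseshoe of length $N$} is a non-empty finite set $W\subset E^N$ of loops. Its weight and its error are
$$Z_s(W)=\sum_{w\in W}e^{-s\ell(w)}\quad\text{and}\quad R_k(W)=\frac1N\max_{w\in W}\rho_k(w).$$
Let $U(x,r)$ denote the open ball in $M$ with center $x$ and radius $r$.

\begin{lemma}\label{coding}
Let $W_1,W_2,\ldots$ be horseshoes. For $\mathbf w=(w_j)\in\prod_jW_j$, the cylinders $\varDelta_{w_1\cdots w_j}$ intersect in a single point $\pi(\mathbf w)\in J$. For each $j$, the ball
$$U\big(\pi(\mathbf w),\,ce^{-\ell(w_1)-\cdots-\ell(w_j)}\big)$$
is contained in $\varDelta_{w_1\cdots w_j}$, and it contains $\pi(\mathbf w')$ only if $w_i'=w_i$ for all $i\leq j$. The map $\pi$ is continuous and injective.
\end{lemma}

\begin{proof}
Let $v=w_1\cdots w_j$. The map $f^{|v|}$ sends $\varDelta_{va}$ onto $\varDelta_a$ and $\varDelta_{vu}$ onto $\varDelta_u$, and it stretches lengths by at most $e^{\ell(v)}$. So $\varDelta_v$ contains the open $ce^{-\ell(v)}$-neighborhood of $\varDelta_{vu}$. As $\varDelta_{vw_{j+1}}\subset\varDelta_{vu}$, each cylinder of the sequence contains the closure of the next. Uniform decay of cylinders shows that $\pi$ is well defined and continuous, and subadditivity of $\ell$ gives the inclusion of the ball. In particular, each $\pi(\mathbf w')$ is interior to $\varDelta_{w_1'\cdots w_j'}$, so it lies in no other cylinder of that word length. This proves the remaining claims.
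\end{proof}

\begin{lemma}[Gluing]\label{glue}
Given $k\geq1$ and $s\geq0$, there is $C\geq0$ with the following property. For all $m,n\geq1$ and every non-empty finite set $G$ of $m$-tuples $(\omega^1,\ldots,\omega^m)$ of words in $E^n$, there is a horseshoe $W$ of length at least $mn$ such that
$$Z_s(W)\geq e^{-Cm}\sum_{G}\prod_{j=1}^me^{-s\ell(\omega^j)},\qquad R_k(W)\leq\frac1{mn}\max_{G}\Big\|\sum_{j=1}^m\bgamma_k(\omega^j)\Big\|+\frac{V_n+C}{n}.$$
\end{lemma}

\begin{proof}
Let $K$ bound $\ell$ and $\rho_k$ on the finite set $\Lambda\cup\{u\}$. For each tuple in $G$ choose $\lambda_0,\ldots,\lambda_m\in\Lambda$ so that
$$w=u\lambda_0\omega^1\lambda_1\cdots\omega^m\lambda_m$$
is a loop. We have inserted $m+2\leq3m$ words, and therefore
$$\ell(w)\leq\sum_j\ell(\omega^j)+3Km,\qquad\rho_k(w)\leq\Big\|\sum_j\bgamma_k(\omega^j)\Big\|+m(V_n+3K).$$
Sort the tuples by $(\lambda_0,\ldots,\lambda_m)$ into at most $(\#\Lambda)^{2m}$ classes, and keep a class that contributes most to the sum over $G$. Its tuples give distinct loops of equal length. These form the required horseshoe, with $C=3K(1+s)+2\log\#\Lambda$.
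\end{proof}

\subsection{Approximations of measures by horseshoes}\label{approx}
The next two lemmas go in opposite directions.

\begin{lemma}\label{tomeasure}
For every horseshoe $W$ of length $N$ and every $s\geq0$, there is $\mu\in\cM(f)$ for which all functions in $\mathcal F$ are integrable and
$$NF_s(\mu)\geq\log Z_s(W),\qquad\Big\|\int\bg_kd\mu\Big\|\leq R_k(W)\quad\text{for all }k\geq1.$$
\end{lemma}

\begin{proof}
Put $p(w)=e^{-s\ell(w)}/Z_s(W)$. By Lemma \ref{coding}, $\pi$ conjugates the shift on $W^{\mathbb N}$ to $f^N$ on $\pi(W^{\mathbb N})$. So $\nu=\pi_*(p^{\otimes\mathbb N})$ is $f^N$-invariant with entropy $H(p)$. For $0\leq j<N$, the measures $\nu$ and $f^j_*\nu$ are factors of each other via $f^j$ and $f^{N-j}$, and so they have the same entropy under $f^N$. Hence the $f$-invariant measure $\mu=\frac1N\sum_{j=0}^{N-1}f^j_*\nu$ satisfies $Nh(\mu)=H(p)$.

Since $\mu$ is carried by finitely many $1$-cylinders, every $\phi\in\mathcal F$ is integrable, and $N\int\phi\,d\mu=\int S_N\phi\,d\nu$. This gives the bound on $\int\bg_kd\mu$, as well as
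$$NF_s(\mu)\geq H(p)-s\sum_{w\in W}p(w)\ell(w)=\log Z_s(W).\qedhere$$
\end{proof}

\begin{lemma}\label{tohorse}
If $\mu\in\cM_k(\epsilon)$, then there is a horseshoe $W$ with $R_k(W)<\epsilon$. If also $\dim(\mu)>s\geq0$, then $W$ can be chosen with $Z_s(W)\geq2$.
\end{lemma}

\begin{proof}
For the first claim any $s\geq0$ may be used. Let $C$ be as in Lemma \ref{glue}, and put $\epsilon'=\|\int\bg_kd\mu\|<\epsilon$. Take $n$ large and let $p$ be the $n$-block distribution of $\mu$. Regard $Y=-\log p-s\ell$ and $\bgamma_k$ as random variables on $(E^n,p)$. By Lemma \ref{block} and the bound $\|S_n\bg_k-\bgamma_k(\omega)\|\leq V_n$ on $P_\omega$, they are integrable and
$$\mathbb EY\geq nF_s(\mu)-sV_n,\qquad\|\mathbb E\bgamma_k\|\leq n\epsilon'+V_n.$$
By the weak law of large numbers, there are $m\geq1$ and a finite set $G\subset(E^n)^m$ with $p^{\otimes m}(G)\geq\frac12$ on which
$$\sum_{j=1}^mY(\omega^j)\geq m(\mathbb EY-1),\qquad\Big\|\sum_{j=1}^m\bgamma_k(\omega^j)\Big\|\leq m(\|\mathbb E\bgamma_k\|+1).$$
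Since $e^{-s\ell}=pe^Y$, Lemma \ref{glue} turns $G$ into a horseshoe $W$ with
$$Z_s(W)\geq\frac12e^{m(nF_s(\mu)-sV_n-C-1)},\qquad R_k(W)\leq\epsilon'+\frac{2V_n+C+1}{n}.$$
Recall that $V_n=o(n)$. For large $n$ the second bound is less than $\epsilon$. If $\dim(\mu)>s$, then $F_s(\mu)>0$, and for large $n$ the first bound is at least $2$, whatever the value of $m$.
\end{proof}

\section{On the proof of the Main Theorem}\label{proofs}

Section \ref{upper} produces measures from a level set, and Section \ref{lower} produces a subset of a level set from horseshoes. The two are combined in Section \ref{end}. We abbreviate $B_k=B_k(\bphi,\balpha)$ and $B=B(\bphi,\balpha)$.

\subsection{Upper bound on dimension}\label{upper}

\begin{prop}\label{up}
If $B_k\neq\emptyset$, then for every $\epsilon>0$ we have $\cM_k(\epsilon)\neq\emptyset$ and
$$\min\{\dim_HB_k,\delta_0\}\leq d_k(\epsilon).$$
\end{prop}

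\begin{proof}
Put $G_n=\{\omega\in E^n\colon\|\bgamma_k(\omega)\|\leq\epsilon n/3\}$. As $V_n=o(n)$, each point of $B_k$ lies in a cylinder from $G_n$ for all large $n$. Let $s\geq0$, let $n$ be large, and let $G\subset G_n$ be finite and non-empty. Lemma \ref{glue} with $m=1$, followed by Lemma \ref{tomeasure}, gives an integer $N\geq n$ and a measure
\begin{equation}\label{muG}
\mu_G\in\cM_k(\epsilon/2)\quad\text{with}\quad NF_s(\mu_G)\geq\log\sum_{\omega\in G}e^{-s\ell(\omega)}-C.
\end{equation}
In particular $\cM_k(\epsilon)\neq\emptyset$.

It remains to show that $d_k(\epsilon)>s$ whenever $0\leq s<\min\{\dim_HB_k,\delta_0\}$. There are infinitely many $n$ with $\sum_{\omega\in G_n}|\varDelta_\omega|^s>n^{-2}$. Otherwise the covers of $B_k$ by the cylinders from $\bigcup_{n\geq q}G_n$, $q\to\infty$, would show that its $s$-dimensional Hausdorff measure is zero. For each such $n$ choose a finite set $G\subset G_n$ over which the sum still exceeds $n^{-2}$, and put $\mu_n=\mu_G$. By \eqref{length} and \eqref{muG},
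$$F_s(\mu_n)\geq-\frac{2\log n+s(V_n+\log|M|)+C}{n},$$
and the right-hand side tends to $0$.

Since $s<\delta_0$, some measure has dimension greater than $s$. Applying Lemma \ref{tohorse} to it, with all observables and levels equal to zero, we obtain a horseshoe with $Z_s\geq2$. Lemma \ref{tomeasure} then gives $\mu^*\in\cM(f)$ with $F_s(\mu^*)>0$ for which $\bg_k$ is integrable. Fix $t\in(0,1)$ with $t\|\int\bg_kd\mu^*\|<\epsilon/2$. The measure $\mu=(1-t)\mu_n+t\mu^*$ belongs to $\cM_k(\epsilon)$, and for large $n$ in our sequence
$$F_s(\mu)=(1-t)F_s(\mu_n)+tF_s(\mu^*)>0.$$
By \eqref{equiv}, $d_k(\epsilon)\geq\dim(\mu)>s$.
\end{proof}

\subsection{Lower bound on dimension}\label{lower}

\begin{prop}\label{low}
Let $W_1,W_2,\ldots$ be horseshoes with $R_i(W_i)<1/i$. Then $B\neq\emptyset$. If $s\geq0$ and $Z_s(W_i)\geq2$ for all $i$, then $\dim_HB\geq s$.
\end{prop}

\begin{proof}
We run through the horseshoes slowly. Let $A_i$ be the maximum of $\ell(v)$ and $\rho_i(v)$ over the words in $W_i$ and their non-empty prefixes $v$. Let $i(j)$ be the largest $i\leq j$ with $A_i\leq A_1+\sqrt j$. Then $i(j)\to\infty$ as $j\to\infty$. Using Lemma \ref{coding}, define the non-empty compact set
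$$\Gamma=\pi\Big(\prod_{j\geq1}W_{i(j)}\Big),$$
and let $x=\pi(w_1,w_2,\ldots)$ be any of its points.
\medskip

\noindent{\it Step 1: Birkhoff averages.}
Fix $k$. The first $n$ symbols of $w_1w_2\cdots$ form a word $w_1\cdots w_{j-1}v$, where $v$ is a non-empty prefix of $w_j$ and $j\leq n$. For large $n$ we have $i(j)\geq k$, and so
$$\|S_n\bg_k(x)\|\leq\sum_{m<j}\rho_k(w_m)+\rho_k(v)\leq\sum_{m<j}\rho_k(w_m)+A_1+\sqrt n.$$
Here $\sum_{m<j}|w_m|\leq n$, and $\rho_k(w_m)\leq|w_m|/i(m)$ as soon as $i(m)\geq k$. Hence the right-hand side is $o(n)$. This proves $\Gamma\subset B$.
\medskip

\noindent{\it Step 2: Mass distribution.}
Assume $Z_s(W_i)\geq2$ for all $i$. Give $w\in W_{i(j)}$ the probability
$$p_j(w)=e^{-s\ell(w)}/Z_s(W_{i(j)})\leq\tfrac12e^{-s\ell(w)},$$
and let $\nu$ be the image of $\bigotimes_jp_j$ under $\pi$. Put $r_0=c$ and $r_j=ce^{-\ell(w_1)-\cdots-\ell(w_j)}$. Since $U(x,r_j)\subset\varDelta_{w_1\cdots w_j}$ for $j\geq1$, we have $r_j\to0$. Given $0<r\leq c$, choose $j\geq0$ with $r_{j+1}<r\leq r_j$. Lemma \ref{coding} and $\ell(w_{j+1})\leq A_1+\sqrt{j+1}$ give
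$$\nu(U(x,r))\leq\prod_{m\leq j}p_m(w_m)\leq2^{-j}(r_j/c)^s\leq2^{-j}e^{s(A_1+\sqrt{j+1})}(r/c)^s.$$
The factor in front of $(r/c)^s$ is bounded in $j$. Thus $\nu(U(x,r))\leq C'r^s$ for all $x\in\Gamma$ and $0<r\leq c$, with one constant $C'$. By the mass distribution principle \cite[Section 4.1]{Fal03}, this bound implies $\dim_H\Gamma\geq s$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{end}

\subsubsection*{Proof of Main Theorem(a)}
If $B\neq\emptyset$, then all $\cM_k(\epsilon)$ are non-empty by Proposition \ref{up}. Conversely, Lemma \ref{tohorse} turns measures $\mu_i\in\cM_i(1/i)$ into horseshoes with $R_i(W_i)<1/i$, and Proposition \ref{low} gives $B\neq\emptyset$.\qed

\subsubsection*{Proof of Main Theorem(b)}
Let $B\neq\emptyset$. By monotonicity,
$$d:=\lim_{k\to\infty}\lim_{\epsilon\to0}d_k(\epsilon)=\inf_{k,\epsilon}d_k(\epsilon).$$
If $0\leq s<d$, then each $\cM_i(1/i)$ contains a measure of dimension greater than $s$, so Lemma \ref{tohorse} and Proposition \ref{low} give $\dim_HB\geq s$. Hence $d\leq\dim_HB$. Saturation gives $\dim_HB_k\leq\delta_0$, so Proposition \ref{up} reads $\dim_HB_k\leq d_k(\epsilon)$. Altogether,
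$$d\leq\dim_HB\leq\lim_{k\to\infty}\dim_HB_k\leq d,$$
which is the first formula.

Suppose that every $\phi_i$ is bounded. For the second formula it suffices to show $d_k(\epsilon)\geq\beta_\infty$ for all $k$ and $\epsilon$. Take $\mu\in\cM_k(\epsilon/2)$, and take $t\in(0,1)$ with $t\sup\|\bg_k\|<\epsilon/2$. Then $(1-t)\mu+t\nu\in\cM_k(\epsilon)$ for every $\nu\in\cM(f)$. If $0\leq s<\beta_\infty$, then $F_s$ is unbounded above on $\cM(f)$, so we can choose $\nu$ with $(1-t)F_s(\mu)+tF_s(\nu)>0$. By \eqref{equiv}, $d_k(\epsilon)>s$, as required.

Finally, let $\nu_0$ be the invariant measure on the orbit of a neutral periodic point, so that $h(\nu_0)=\chi(\nu_0)=0$. Let $\mu\in\cM(f)$ have $\dim(\mu)>0$, and let $0\leq\alpha\leq\chi(\mu)$. The measures $(1-t)\nu_0+t\mu$, $0<t\leq1$, all have dimension $\dim(\mu)$, and their exponents $t\chi(\mu)$ come arbitrarily close to $\alpha$. Apply (a) and the first formula with $\phi_i=\psi$ and $\alpha_i=\alpha$ for all $i$. This gives
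$$\dim(\mu)\leq\dim_HL(\alpha)\leq\dim_HJ=\delta_0\qquad\text{for }0\leq\alpha\leq\chi(\mu).$$
Letting $\dim(\mu)$ approach $\delta_0$ proves the last assertion when $\delta_0>0$. When $\delta_0=0$, it follows from $\dim_HJ=0$.\qed

\begin{remark}
The expansion hypothesis entered only through $|f'|\geq1$, so the set of neutral points need not be finite. Without saturation, the same proof gives $\min\{b_{\bphi}(\balpha),\delta_0\}=d$ for every non-empty level set. Lemmas \ref{tomeasure} and \ref{tohorse} also show that $d_k(\epsilon)$ is unchanged if the supremum is restricted to measures carried by compact subsets of $J$.
\end{remark}

\end{document}
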